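# Rational exponents in the stability problem for maximal F-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an $(r+1)$-colour-critical graph. We ask how many edges a maximal $F$-free graph can have below the Turán number while still being forced to contain an almost spanning induced complete $r$-partite subgraph. Gerbner conjectured that a deficit of $o(n^{1+1/r})$ is always allowed. Wang, Wang and Yang disproved this for $r=2$ by finding, for each integer $d\ge3$, a graph with threshold $n^{1+1/d}$. We show that $n^{1+1/d}$ is the exact threshold of some $F$ for every $r\ge 2$ and every *rational* $d\ge\max\{r,3\}$. We also prove a corrected form of the conjecture for all colour-critical graphs.

## 1. Introduction

Let $r\ge2$. A graph $F$ is *$(r+1)$-critical* if $\chi(F)=r+1$ and $\chi(F-e)=r$ for some edge $e$. Let $t_r(n)$ be the number of edges of the Turán graph $T_r(n)$.

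Let $g_F(n,m)$ be the least $g$ with the following property: every $n$-vertex maximal $F$-free graph with at least $t_r(n)-m$ edges becomes complete $r$-partite after deleting at most $g$ vertices. Empty parts are allowed. We say that $F$ has *threshold exponent* $\theta$ if

- $g_F(n,m)=o(n)$ whenever $m=o(n^\theta)$, and
- $g_F(n,\varepsilon n^\theta)=\Omega_\varepsilon(n)$ for every $\varepsilon>0$.

### Previous results

- Answering a question of Tyomkyn and Uzzell [8], Popielarz, Sahasrabudhe and Snyder [6] proved that $g_{K_{r+1}}(n,m)=O(mn^{-1/r})$ and that $K_{r+1}$ has threshold exponent $1+1/r$.
- Wang, Wang, Yang and Yuan [10] proved that odd cycles have threshold exponent $3/2$.
- Gerbner [5] conjectured that $g_F(n,o(n^{1+1/r}))=o(n)$ for every $(r+1)$-critical $F$. He proved this for $r=2$ when every edge of $F$ has an end lying in a triangle.
- Wang, Wang and Yang [9] disproved the conjecture for $r=2$. For $s,k\ge2$, they showed that the graph $F_{s,k}$ formed by $s$ copies of $C_{2k+1}$ sharing an edge has threshold exponent $1+1/(s+1)$.

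To my knowledge, all previously determined exponents have the form $1+1/d$ with $d$ an integer, no counterexample was published for $r\ge3$, and no bound with exponent greater than $1$ was known for general $F$.

### New results

**Theorem 1.** For every $r\ge2$ and every rational $d\ge\max\{r,3\}$, there is an $(r+1)$-critical graph with threshold exponent $1+1/d$.

Thus every rational in $(1,1+1/r]$ is a threshold exponent when $r\ge3$, and every rational in $(1,4/3]$ is one when $r=2$. In particular, Gerbner's conjecture fails for every $r$.

The conjecture becomes true if $r$ is replaced in the exponent by
$$D(F)=\max_{uv\in E(F)}\min\{\deg u,\deg v\}\ge r.$$

**Theorem 2.** For every $(r+1)$-critical $F$, all sufficiently large $n$ and all $m\ge0$,
$$g_F(n,m)\le C_F\, m\,n^{-1/D(F)}.$$
For all integers $D\ge r\ge2$, some $(r+1)$-critical $F$ with $D(F)=D$ has threshold exponent $1+1/D$.

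Since $D(K_{r+1})=r$, $D(C_{2k+1})=2$ and $D(F_{s,k})=s+1$, Theorem 2 contains the stability theorems of [6], [9] and [10]. It also proves Gerbner's conjecture whenever $D(F)=r$, for example for wheels with an odd rim.

We next extend the main theorem of [9] to cycles of unequal lengths, with the exact order of $g_F$.

**Theorem 3.** Let $F$ consist of odd cycles of lengths at least $5$ that share one edge and are otherwise disjoint. Let $\mu$ be the largest number of these cycles having the same length. There is $t_0$ such that
$$g_F(n,tn)=\Theta\big(\sqrt{nt^{\mu+1}}\big)\qquad\text{for integers } t_0\le t\le n^{1/(\mu+1)}.$$
Hence $F$ has threshold exponent $1+1/(\mu+1)$.

For equal lengths, the upper estimate is implicit in the proof in [9].

Theorem 1 follows from a transfer theorem, which encodes bipartite Turán problems in a single critical graph.

**Theorem 4.** Let $r,k\ge2$. Let $\mathcal H$ be a finite nonempty family of 2-connected bipartite graphs, each $H\in\mathcal H$ having a distinguished vertex $v_H$. Let $D_0\ge\max\{r,3\}$ be an integer such that every edge of every $H$ has an end, different from $v_H$, of degree at most $D_0$. Put $P(t)=\operatorname{ex}(t,\mathcal H)^k$.

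There are an $(r+1)$-critical graph $F$ and constants $c,C,t_0>0$ such that, for all integers $t\ge t_0$ and $n\ge tP(t)$,
$$c\sqrt{ntP(t)}\le g_F(n,tn)\le C\sqrt{ntP(t)}+Ctn^{1-1/D_0}.$$

We apply this to families derived from the work of Bukh and Conlon [2]. The rational exponents conjecture for single bipartite graphs has recently been proved (see [1, 3]), but we do not use that result.

Throughout, $h=|V(F)|$, $n$ is sufficiently large, and implicit constants depend only on $F$ and $\mathcal H$. Embeddings are injective homomorphisms.

## 2. Tools

### 2.1 The bulk

We use two classical facts about an $(r+1)$-critical graph $F$ and large $n$.

- $\operatorname{ex}(n,F)=t_r(n)$ (Simonovits [7]).
- For some $\gamma=\gamma(F)>0$, every $n$-vertex $F$-free graph with minimum degree at least $(1-1/r-\gamma)n$ is $r$-partite (Erdős and Simonovits [4]).

The following consequence is standard; compare [5, 6].

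**Lemma 5.** There is $c_0>0$ such that the following holds. If $G$ is an $n$-vertex $F$-free graph with $e(G)\ge t_r(n)-m$ and $m\le c_0n^2$, then $V(G)$ has a partition $T,V_1,\dots,V_r$ such that:

1. $|T|=O(m/n)$, and each $V_i$ is independent;
2. at most $m$ pairs of vertices from different classes $V_i$ are non-adjacent;
3. any set of at most $h$ vertices outside $T\cup V_i$ has at least $n/(4r)$ common neighbours in $V_i$.

*Proof.* We may assume $\gamma\le 1/(2r^2(h+1))$. Put $c_0=\gamma/16$. Repeatedly delete a vertex of degree less than $(1-1/r-\gamma)n'$, where $n'$ is the order of the current graph $G'$.

While $n'\ge n/2$, the deficit $t_r(n')-e(G')$ is nonnegative, and each deletion decreases it by at least $\gamma n'-1\ge\gamma n/4$. So at most $4m/(\gamma n)\le n/4$ vertices are deleted. Let $T$ be the set of deleted vertices. The remaining graph is $r$-partite and has deficit at most $m$, which gives 1 and 2.

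Each class has size at most $(1/r+\gamma)n'$, and hence at least $(1/r-(r-1)\gamma)n'$. Each vertex therefore has at most $r\gamma n'$ non-neighbours in the other classes. The number of common neighbours in 3 is at least $(1/r-(h+1)r\gamma)n'\ge n/(4r)$. ∎

Call $V_1\cup\dots\cup V_r$ the *bulk*, and call the pairs in 2 *missing*. Greedy embedding using 3 gives two facts. In both, the new vertices lie in the bulk and can be chosen to avoid any given $h$ vertices.

**(E1)** A bipartite graph on at most $h$ vertices can be embedded with one of its vertices at a prescribed bulk vertex.

**(E2)** Two distinct bulk vertices can be joined by a path of any length $L$ with $2\le L\le h$. If $r=2$, we require $L$ to be even when the two vertices are in the same class, and odd otherwise.

### 2.2 Systems of witnesses

In all upper-bound proofs, $G$ is maximal $F$-free and is partitioned as in Lemma 5.

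For $uv\in E(F)$, a *$uv$-system of size $N$* is a family of $N$ embeddings $\phi_i:F-uv\to G$ with the following properties. The $2N$ vertices $x_i=\phi_i(u)$ and $y_i=\phi_i(v)$ are distinct, all $x_i$ lie in one bulk class, and all $y_i$ lie in another. We always name these classes $V_1$ and $V_2$, respectively. Each pair $x_iy_i$ is missing, so $N\le m$.

Take a maximal matching of missing pairs. Deleting its vertices and $T$ leaves a complete $r$-partite graph. Adding any missing pair creates a copy of $F$, so a constant proportion of the matching comes from one system. Therefore:

**(R)** If all systems have size at most $N$, then deleting $O(m/n+N)$ vertices makes $G$ complete $r$-partite.

We use two ways of tidying a nonempty system.

*Pruning.* Put $\Delta=4m/N\ge4$. Fewer than $N/2$ vertices lie in more than $\Delta$ missing pairs. We may thus keep at least $N/2$ indices for which $x_i$ and $y_i$ each lie in at most $\Delta$ missing pairs.

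*Colour-coding.* Give each vertex of $G$ an independent uniform label from $V(F)$. Keep $i$ if $\phi_i(f)$ has label $f$ for every $f$. Some labelling keeps at least $h^{-h}N$ indices. In the resulting system, $\phi_i(f)=\phi_j(f')$ implies $f=f'$.

Call a set $J$ of indices *gluable* if $x_iy_j$ is missing for all $i,j\in J$. If the indices are partitioned into $M$ gluable sets, then $\sum_J|J|^2\le m$. As in [9, 10], the Cauchy–Schwarz inequality gives
$$N\le\sqrt{mM}.\tag{1}$$

In a colour-coded system we have the following criterion.

**(G)** Suppose $S\subseteq V(F)\setminus\{u,v\}$ separates $u$ from $v$ in $F-uv$. If the embeddings $\phi_i$, $i\in J$, agree on $S$, then $J$ is gluable.

Indeed, use $\phi_i$ on the component of $F-uv-S$ containing $u$, and $\phi_j$ elsewhere. This embeds $F-uv$ with $u\mapsto x_i$ and $v\mapsto y_j$, so $x_iy_j\notin E(G)$.

### 2.3 Host graphs

Our lower bounds use an abstract form of the construction in [9].

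Fix an edge $ab$ of $F$ and a set $W\supseteq\{a,b\}$ of *terminals* spanning no other edge. Declare each terminal even or odd, with $a$ even and $b$ odd. Suppose we have a graph $\Lambda$ and embeddings $\psi_i:F-W\to\Lambda$ for $i\in I$. The associated *host* $G_0$ is built as follows.

1. Take the disjoint union of $\Lambda$ and $T_r(n-|\Lambda|)$. Call the latter the bulk, with classes $V_1,\dots,V_r$.
2. For $w\in W$ and $i\in I$, choose pairwise disjoint *blocks* $B(w,i)$ of size $\beta$. They lie in $V_1$ for even $w$ and in $V_2$ for odd $w$.
3. Delete all edges between blocks with the same index $i$.
4. For each $i\in I$ and each edge $wf$ of $F$ with $w\in W$ and $f\notin W$, join all of $B(w,i)$ to $\psi_i(f)$.

For $\mathcal H$ as in Theorem 4, write $\operatorname{ex}(t)=\operatorname{ex}(t,\mathcal H)$. Trees are $\mathcal H$-free, so $\operatorname{ex}(t)\ge t-1$. Taking disjoint unions shows that $\operatorname{ex}$ is superadditive. Averaging shows that $\operatorname{ex}(t)/\binom t2$ is nonincreasing, so $\operatorname{ex}(Ct)=O_C(\operatorname{ex}(t))$ for $t\ge2$.

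**Lemma 6.** Let $P(t)$ be a positive integer power of $t$ or of $\operatorname{ex}(t)$. Suppose that for every large $\tau$ there are data as above, with $|\Lambda|=O(\tau)$ and $|I|=\Theta(P(\tau))$, all of whose hosts are $F$-free. Then there is $t_0$ such that
$$g_F(n,tn)=\Omega\big(\sqrt{ntP(t)}\big)\qquad\text{for } t\ge t_0,\ n\ge tP(t).$$

*Proof.* For a small constant $\delta>0$, take
$$\tau=\lfloor\delta t\rfloor,\qquad \beta=\big\lfloor\delta\sqrt{nt/P(t)}\big\rfloor.$$
Then $\beta\ge\tau$ and $|I|\beta=O(\delta n)$, so the blocks fit. Also
$$t_r(n)-e(G_0)\le|\Lambda|n+|W|^2|I|\beta^2\le tn.$$

Extend $G_0$ to a maximal $F$-free graph $G$. There is no edge of $G$ between $B(a,i)$ and $B(b,i)$, since such an edge would complete a copy of $F$ with $\psi_i$ and one vertex from each other block of index $i$.

Suppose an induced complete $r$-partite subgraph contains $x_i\in B(a,i)$ and $y_i\in B(b,i)$. These two vertices lie in the same part. Different indices give different parts, because $x_iy_j$ is an edge for $i\ne j$. The subgraph therefore omits at least $(|I|-r)\beta=\Omega(\sqrt{ntP(t)})$ vertices. ∎

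## 3. The general upper bound

**Lemma 7.** If $D\ge2$ and $\deg_F u\le D$, then every $uv$-system has size $N=O(mn^{-1/D})$.

*Proof.* Assume $N\ge1$ and prune the system, with $\Delta=4m/N$. Put $S_i=\phi_i(N_F(u)\setminus\{v\})$. This set has at most $D-1$ vertices. All are adjacent to $x_i$, so none lies in $V_1$.

The set $S_i\cup\{y_i\}$ has fewer than $h$ common neighbours, since otherwise one of them could replace $x_i$ and complete a copy of $F$. By Lemma 5(3), $S_i$ meets $T$. Hence some $z_1\in T$ belongs to $S_i$ for all $i$ in a set $I_1$ of size at least $N/(2|T|)$.

Suppose that distinct vertices $z_1,\dots,z_j$ belong to $S_i$ for all $i\in I_j$, and that $|I_j|>2D\Delta+2h$. Call a vertex outside $V_1$ *heavy* if it is non-adjacent to more than $|I_j|/(2D)$ of the vertices $x_l$, $l\in I_j$. By pruning, there are at most $|T|+2D\Delta$ heavy vertices, and no $y_i$ is heavy. None of $z_1,\dots,z_j$ is heavy either.

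Every $S_i$ with $i\in I_j$ contains a heavy vertex, as otherwise $S_i\cup\{y_i\}$ would have at least $|I_j|/2>h$ common neighbours. So there is a new vertex $z_{j+1}$ that belongs to $S_i$ for all $i$ in a set $I_{j+1}\subseteq I_j$ with
$$|I_{j+1}|\ge |I_j|/(|T|+2D\Delta).$$

Since $|S_i|\le D-1$, the process stops at some $j\le D-1$. Using $|T|=O(m/n)=O(\Delta)$, we obtain
$$N\le2|T|\,(|T|+2D\Delta)^{D-2}(2D\Delta+2h)=O\!\left(\frac mn\Big(\frac mN\Big)^{D-1}\right).$$
Thus $N^D=O(m^D/n)$. ∎

The bound in Theorem 2 is trivial for $m>n^{3/2}$. Otherwise it follows from Lemma 7 and (R). Sharpness is proved in Section 5.3.

## 4. Odd cycles sharing an edge

We prove Theorem 3. Let $ab$ be the common edge. Then $F-ab$ consists of internally disjoint $a$–$b$ paths of even lengths at least $4$.

**Lower bound.** Let $\ell$ be a path length that occurs $\mu$ times, and put $W=\{a,b\}$. Let $\Lambda$ be the disjoint union of $\tau$ copies of the interior of each path of length $\ell$, and one copy of the interior of every other path. Call these copies *threads*. An index $i\in I=[\tau]^\mu$ selects one thread for each path, and so defines $\psi_i$.

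Deleting one edge from each thread makes the host bipartite. Hence every odd cycle contains a whole thread and two block vertices. Suppose the host contains $F$. Threads have at least three vertices, so the defining cycles of this copy use distinct threads.

The cycles of length less than $\ell+1$ use up all threads coming from paths shorter than $\ell$. Each cycle of length $\ell+1$ therefore consists of a thread from a path of length $\ell$ and two adjacent block vertices. If $\mu\ge2$, these two vertices are the ends of the common edge. In all cases, two adjacent block vertices are attached to the same $\mu$ threads of this length. They then have the same index, a contradiction. Lemma 6 gives the lower bound.

**Upper bound.** Put $m=tn$. By Lemma 7, systems for edges other than $ab$ have size $O(t\sqrt n)$, which suffices.

Consider an $ab$-system of size $N$. Prune it and colour-code it. Then pass to a set $J$ of $\Omega(N)$ indices such that, for every $f\in V(F)$, the map $i\mapsto\phi_i(f)$ is either constant on $J$ or takes each value at most $|J|/(2h)$ times. This is achieved by restricting to a popular value at most $h$ times. If $|J|\le4\Delta$, then $N=O(\sqrt m)$. So assume $|J|>4\Delta$.

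Call an $a$–$b$ path of $F-ab$ *mobile* if none of its inner vertices has constant image. If no path is mobile, then $J$ is gluable by (G). Otherwise let $Q$ be a shortest mobile path.

By parity, the image of every $a$–$b$ path meets $T$. For each mobile path of the same length as $Q$, record one vertex mapped into $T$, together with its image. This partitions $J$ into $O(t^\mu)$ classes.

Let $i,j$ be in one class. Embed each non-mobile path and each shortest mobile path from $x_i$ to $y_j$, switching from $\phi_i$ to $\phi_j$ at a vertex where they agree.

Embed the longer mobile paths one at a time, as follows. At most $|J|/2$ indices $l$ have $\phi_l(Q)$ meeting the vertices already used. At most $2\Delta<|J|/2$ have $x_iy_l$ or $x_ly_j$ missing. Choose any other $l$. Go from $x_i$ to $y_l$, then along $\phi_l(Q)$ to $x_l$. Finish at $y_j$ by an edge, or by an odd path of the required length from (E2).

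This embeds $F-ab$, so every class is gluable. By (1), $N=O(\sqrt{nt^{\mu+1}})$, and (R) completes the proof. ∎

## 5. The transfer theorem

The graph $F$ will contain a chain of segments from $a$ to $b$. The first segment, the core, has $k$ special edges called rungs. The other segments are tests. In the upper-bound proof, either some test can be re-embedded through the bulk, which makes many witnesses gluable, or the images of the rungs form a graph with essentially at most $\operatorname{ex}(\cdot,\mathcal H)$ edges.

### 5.1 The graph F

Fix an even integer $\ell\ge10+\max_{H\in\mathcal H}|V(H)|$, and put $q=2|\mathcal H|+3$. Start with a vertex $o$, terminals
$$a=w_0,\ w_1,\ \dots,\ w_q=b,$$
and the edge $ab$. The terminal $w_j$ is even or odd according to $j$.

A *strand of shape $(\lambda,\nu)$*, where $\lambda$ is odd and $\nu$ is even, is a path
$$p_{-\lambda}\cdots p_{-1}\,p_0\,p_1\cdots p_\nu$$
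from an even terminal $p_{-\lambda}$ to an odd terminal $p_\nu$, with new inner vertices. Its *link* $p_0$ is joined to $o$. The link divides the strand into a negative and a positive half. We use the following types of strand, some of which carry a decoration on new vertices.

| Type | Shape | Decoration |
|---|---|---|
| short | $(\ell+7,\ \ell)$ | none |
| long | $(\ell+11,\ \ell)$ | none |
| 1-test | $(\ell+9,\ \ell+4)$ | a leaf at $p_1$ |
| 0-test | $(\ell+13,\ \ell+4)$ | a leaf at $p_0$ |
| $(H,e)$-test, for $H\in\mathcal H$, $e\in\{2,3\}$ | $(\ell+13,\ \ell+4)$ | a copy of $H$, with a path of length $e$ from $v_H$ to $p_1$ |

For $1\le j\le q$, *segment $j$* consists of $2k$ strands between $w_{j-1}$ and $w_j$.

- Segment 1, the *core*, consists of $k$ pairs, each formed by a long and a short strand. In each pair, let $u$ be the vertex $p_1$ of the long strand and $v$ the vertex $p_2$ of the short strand. Add the *rung* $uv$.
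- The other $q-1$ segments correspond to the $q-1$ test types. Each consists of $2k$ strands of its type.

Call this graph $F_0$. It is bipartite: put $o$, the even terminals and the vertices $p_i$ with $i$ odd on one side, put the other strand vertices on the other side, and extend to the decorations.

If $r\ge3$, let $A=K_{r+1}$. If $r=2$, let $A$ be an odd cycle of length at least $|V(F_0)|+2$. Obtain $F$ by identifying one vertex of $A$ with $o$. Then $\chi(F)=r+1$, and deleting an edge of $A$ makes $F$ $r$-colourable. So $F$ is $(r+1)$-critical.

### 5.2 The lower bound

Choose an $\mathcal H$-free bipartite graph $\Gamma$ between two copies of $[\tau]$ with
$$\operatorname{ex}(\tau)/2\le e(\Gamma)\le\operatorname{ex}(\tau).$$
For example, take a maximum cut of an extremal graph and add isolated vertices.

To form $\Lambda$, start with $A$. For each strand, add $\tau$ copies of its interior together with its decoration. Call these copies *threads*, number them by $[\tau]$, and join their links to $o$. For each core pair, place a copy of $\Gamma$ between the $\tau$ copies of $u$ and the $\tau$ copies of $v$.

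Let $I=E(\Gamma)^k\subseteq[\tau]^{2k}$. Number the strands in each segment from $1$ to $2k$. In the core, list them pair by pair, with the long strand first. For $i=(i_1,\dots,i_{2k})\in I$, let $\psi_i$ fix $A$ and send the $c$-th strand of each segment to its thread number $i_c$.

Then $|\Lambda|=O(\tau)$ and $|I|=\Theta(P(\tau))$. By Lemma 6, the lower bound in Theorem 4 follows from the next lemma.

**Lemma 8.** Every associated host $G_0$ is $F$-free.

*Proof.* Suppose $\phi:F\to G_0$ is an embedding.

*Step 1: $\phi(o)=o$.* The graph $G_0-(V(A)\setminus\{o\})$ is $r$-colourable, since the threads inherit the bipartition of $F_0$, consistently with the blocks. It meets $A$ only in the cut vertex $o$. As $A$ is 2-connected and not $r$-colourable, $\phi(A)=A$. Only $o$ has neighbours outside $A$, so $\phi(o)=o$.

Consequently, the link of each strand maps to the link of a thread, which we call *its thread*. Distinct strands have distinct threads.

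*Step 2: orientation.* Consider a strand of shape $(\lambda,\nu)$ whose thread comes from a strand of shape $(\lambda',\nu')$. In the thread, $p_{-1},\dots,p_{-(\lambda'-2)}$ have degree two in $G_0$. All terminals have degree at least three in $F$.

The two halves of the strand must leave the link through the thread's vertices $p_{-1}$ and $p_1$. Since $\nu\le\ell+4\le\lambda'-2$, the positive half cannot leave through $p_{-1}$, as it would end at a vertex of degree two. So the negative half leaves through $p_{-1}$. For the same reason, $\lambda>\lambda'-2$. Both numbers are odd, so $\lambda'\le\lambda$.

*Step 3: shapes are preserved.*

- A short strand has a short thread, because $\lambda'\le\ell+7$.
- A 1-test strand has a short or 1-test thread. Its vertex $p_1$ has degree three, so the thread is a 1-test.
- A long strand has a short, 1-test or long thread. Its vertex $p_1$ has three non-leaf neighbours, so the thread is long.
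- A 0-test strand has a 0-test thread, since only those threads have links of degree four.
- For an $(H,e)$-test strand, the copy of $H$ lies within distance less than $\ell$ of the link in $G_0-o$. In that graph, every link has distance at least $\ell$ from the bulk. So $H$ lies in the component of $\Lambda-V(A)$ containing the link. For 0-test and 1-test threads, this component is a tree. For core threads, it is a subgraph of $\Gamma$ with pendant paths. Neither contains the 2-connected graph $H$. Hence the thread is an $(H',e')$-test for some $H',e'$.

In particular, $\lambda'=\lambda$. Every negative half therefore follows its thread and ends in a block.

*Step 4: positive halves also follow their threads.* This is clear for test strands, because a decoration is attached at a cut vertex and is too small to contain the rest of the half. In particular, segment 2 shows that $y=\phi(w_1)$ is a block vertex.

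In $G_0-o$, a copy of $v$ has distance $\ell-2$ from the bulk, and all shortest paths follow its own thread. So the $k$ short strands follow their threads to $y$. They occupy all $k$ short threads attached to $y$.

A long strand must go from a copy of $u$ to $y$ in $\ell-1$ steps. It must either follow its own thread, or cross one edge of $\Gamma$ and then follow a short thread attached to $y$. Those short threads are occupied, so it follows its own thread.

*Step 5: indices agree.* Let $\phi(w_{j-1})\in B(w,i)$ and $\phi(w_j)\in B(w',i')$. These vertices are joined through $2k$ distinct threads, all belonging to the segment with terminals $w,w'$. In that segment, the first vertex is attached to exactly the $2k$ threads selected by $i$, and the second to exactly those selected by $i'$. Hence $i=i'$.

It follows that $\phi(a)$ and $\phi(b)$ have the same index. They are therefore non-adjacent, a contradiction. ∎

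### 5.3 Sharpness in Theorem 2

For $D=r=2$, take $C_5$ and use Theorem 3.

For $D\ge\max\{r,3\}$, simplify the construction above. Take $\ell=10$ and $q=1$, and let the only segment consist of $D-1$ short strands, with no rungs. Attach $A$ as before. The resulting $(r+1)$-critical graph has $D(F)=D$.

Use $\tau$ threads per strand and $I=[\tau]^{D-1}$. Steps 1 and 2 apply unchanged. All threads are now bare paths of the same shape, so each strand follows its thread. Step 5 then shows that the hosts are $F$-free.

Lemma 6 gives $g_F(n,tn)=\Omega(\sqrt{nt^D})$ for $t_0\le t\le n^{1/D}$. Together with Section 3, this proves Theorem 2. ∎

### 5.4 The upper bound in Theorem 4

Return to the graph $F$ of Section 5.1, and put $m=tn$. Since $tP(t)\le n$, we have $t=O(n^{1/3})$, so Lemma 5 applies. We begin with two observations.

**(A1)** No copy of $A$ in $G$ meets the bulk. Otherwise (E1) would extend it to a copy of $F$, since $A$ is vertex-transitive.

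**(A2)** If $r=2$, a path of length less than $|V(F_0)|$ between bulk vertices has even length exactly when its ends are in the same class. Otherwise (E2) would close it to a copy of $A$, contrary to (A1).

By (A1), systems for edges of $F_0$ at $o$ are empty. Every other edge of $F$ except $ab$ has an end of degree at most $D_0$. By Lemma 7, its systems have size $O(tn^{1-1/D_0})$. By (R) and (1), it remains to prove the following.

**Lemma 9.** The indices of a colour-coded $ab$-system can be partitioned into $O(\operatorname{ex}(t)^k)$ gluable sets.

*Proof.* By (A1), $\phi_i(o)\in T$ for every $i$.

*Step 1: terminals in $T$.* For $0<j<q$, the set $\{o,w_j\}$ separates $a$ from $b$ in $F-ab$. By (G), the indices that send some terminal into $T$ split into $O(t^2)$ gluable sets. This is $O(\operatorname{ex}(t)^k)$, since $k\ge2$.

For the remaining indices, all terminals map into the bulk. If $r=2$, then (A2) shows that even terminals map into $V_1$ and odd terminals into $V_2$. For $z\in T$, let $I_z$ be the set of remaining indices with $\phi_i(o)=z$.

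*Step 2: rich vertices.* Consider a test type of shape $(\lambda,\nu)$. A *shortcut of this type at $z$* is an embedding in $G-z$ of a subpath $p_{-\lambda'}\cdots p_{\nu'}$, together with the decoration, such that:

- $\lambda'$ is odd, $\nu'$ is even, $0<\lambda'<\lambda$ and $0<\nu'<\nu$;
- the image of $p_0$ is adjacent to $z$;
- the images of $p_{-\lambda'}$ and $p_{\nu'}$ lie in the bulk, and if $r=2$ they lie in $V_1$ and $V_2$, respectively.

Call $z$ *rich* if there is a test type such that every set of at most $h$ vertices is avoided by some shortcut of that type at $z$.

If $z$ is rich, then $I_z$ is gluable. To see this, take $i,j\in I_z$ and consider the segment of the relevant test type. Use $\phi_i$ on $A$ and on everything before that segment, including its first terminal. Use $\phi_j$ on its last terminal and on everything after it. Embed its $2k$ strands one at a time. For each, choose a shortcut avoiding the vertices already used, and connect its ends to the two terminals by (E2). The required lengths $\lambda-\lambda'$ and $\nu-\nu'$ are positive and even. This embeds $F-ab$ with $a\mapsto x_i$ and $b\mapsto y_j$.

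Rich vertices thus contribute $O(t)$ gluable sets.

For each non-rich $z$, choose a set $Z_z$ of at most $qh$ vertices meeting every shortcut of every type at $z$. The indices in $I_z$ with $\phi_i(a)\in Z_z$ form $O(1)$ singletons. Those with $\phi_i(w_1)\in Z_z$ form $O(1)$ gluable sets, by (G). Remove both kinds from $I_z$. Over all $z$, this uses $O(t)$ further gluable sets.

*Step 3: marking rung ends.* Fix a non-rich $z$. Each core pair, with its rung, contains four $a$–$w_1$ paths avoiding $o$. Call them *routes*. A route contains the link of the strand on which it starts. Measured from that link, its shape is

- $(\ell+11,\ell)$ if it starts on the long strand;
- $(\ell+7,\ell)$ or $(\ell+7,\ell+2)$ if it starts on the short strand.

For $i\in I_z$, call a route *clean* if its image under $\phi_i$ avoids $Z_z$. In each core pair, *mark* $u$ if some clean route starts on the long strand, and mark $v$ if some clean route starts on the short strand. Such a route contains the vertex it marks.

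Let $R_z$ be the set of images of marked vertices, over all $i\in I_z$ and all core pairs. Then $R_z\cap Z_z=\emptyset$, and $z\notin R_z$.

Put $K=(q+1)h$. The image of the link of a clean route has degree at most $K$ in $G$. Otherwise we could add a leaf there and obtain a 0-test shortcut avoiding $Z_z$. Similarly, if a clean route starts on a short strand, then the image of that strand's vertex $p_1$ has degree at most $K$. Otherwise we would obtain a 1-test shortcut avoiding $Z_z$.

Let $L_z$ be the set of neighbours of $z$ with degree at most $K$. The preceding paragraph gives $|R_z|\le(K+K^2)|L_z|$. A vertex of degree at most $K$ lies in $T$ and belongs to at most $K$ sets $L_z$. Therefore
$$\sum_z|R_z|=O(t).\tag{2}$$

*Step 4: counting rungs.* Let $\Gamma_z$ be the graph on $R_z$ whose edges are the images $\phi_i(u)\phi_i(v)$ of rungs with both ends marked for $i$, where $i\in I_z$. By colour-coding, $\Gamma_z$ is bipartite, with a $u$-side and a $v$-side. We claim that
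$$e(\Gamma_z)\le\operatorname{ex}(|R_z|)+h|R_z|.\tag{3}$$

Suppose not. Repeatedly deleting vertices of degree at most $h$ leaves a subgraph with minimum degree greater than $h$ and more than $\operatorname{ex}(|R_z|)$ edges. It contains some $H\in\mathcal H$.

Starting at $v_H$, greedily choose a path of length $e\in\{2,3\}$, otherwise disjoint from $H$, that ends at a vertex $u^*$ on the $u$-side. Choose one further edge $u^*v^*$, with $v^*$ outside $H$ and this path.

The edge $u^*v^*$ is the image of a rung with both ends marked for some $i\in I_z$. Take a clean route for $i$ starting on the long strand of that pair. By colour-coding, its image meets $R_z$ only in $u^*$ and possibly $v^*$. Together with the chosen path and $H$, it forms an $(H,e)$-test shortcut at $z$ avoiding $Z_z$. This contradiction proves (3).

*Step 5: separating $a$ from $b$.* For $i\in I_z$, let $S_i\subseteq V(F)$ consist of $o$, the marked vertices, and the inner core vertices mapped into $Z_z$.

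Every route has an inner vertex in $S_i$. A clean route contains a marked vertex, and any other route contains an inner vertex mapped into $Z_z$. Hence $S_i$ separates $a$ from $b$ in $F-ab$.

Partition $I_z$ according to the pair $(S_i,\phi_i|_{S_i})$. Each class is gluable by (G). There are $O(1)$ choices for the vertices mapped into $Z_z$ and their images. For each core pair, there are $O(1+|R_z|+e(\Gamma_z))$ choices for the marked vertices and their images. By (3), this is $O(1+\operatorname{ex}(|R_z|))$.

By superadditivity and (2), the total number of these classes is at most a constant times
$$\sum_z\big(1+\operatorname{ex}(|R_z|)\big)^k\le\Big(|T|+\operatorname{ex}\Big(\sum_z|R_z|\Big)\Big)^k=O(\operatorname{ex}(t)^k).$$
This proves Lemma 9, and with it Theorem 4. ∎

## 6. All rational exponents

We first state the results of Bukh and Conlon that we need.

Let $Q$ be a tree with a nonempty independent set of roots. Let $\rho$ be its number of edges divided by its number of non-roots. The tree is *balanced* if every set $S$ of non-roots meets at least $\rho|S|$ edges. Let $\mathcal Q^p$ be the family of all unions of $p$ distinct labelled copies of $Q$ that agree on the roots.

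**Theorem (Bukh and Conlon [2, Lemmas 1.1 and 1.2]).** For every $p$, $\operatorname{ex}(t,\mathcal Q^p)=O_{Q,p}(t^{2-1/\rho})$. If $Q$ is balanced, then $\operatorname{ex}(t,\mathcal Q^p)=\Omega(t^{2-1/\rho})$ for some $p$.

**Lemma 10.** For every rational $\alpha\in(1,3/2]$, there is a finite family $\mathcal H$ of 2-connected bipartite graphs with $\operatorname{ex}(t,\mathcal H)=\Theta(t^\alpha)$. Moreover, each $H\in\mathcal H$ has a vertex $v_H$ such that every edge has an end, different from $v_H$, of degree at most three.

*Proof.* We use a variant of the trees in [2]. Put $\rho=1/(2-\alpha)$ and $\sigma=\rho-1\in(0,1]$. Choose an integer $s\ge2$ with $s\sigma$ an integer.

Take a path $c_1\cdots c_s$. Attach $\lfloor j\sigma\rfloor-\lfloor(j-1)\sigma\rfloor$ leaves to $c_j$, and attach one extra leaf $c_0$ to $c_1$. Let $Q$ be this tree, rooted at its leaves. It has $s\rho$ edges and $s$ non-roots, each of degree two or three.

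To check that $Q$ is balanced, it suffices to consider intervals $\{c_{i+1},\dots,c_j\}$. Such an interval meets the $j-i$ edges $c_{l-1}c_l$ with $i<l\le j$, and $\lfloor j\sigma\rfloor-\lfloor i\sigma\rfloor$ further leaf edges. The latter number exceeds $(j-i)\sigma-1$, and it is at least $(j-i)\sigma$ if $j=s$. If $j<s$, the interval also meets $c_jc_{j+1}$. In both cases it meets at least $(j-i)\rho$ edges.

Choose $p\ge2$ with $\operatorname{ex}(t,\mathcal Q^p)=\Omega(t^\alpha)$. For a nonempty interval $C$ of non-roots, let $Q_C$ be the subtree formed by the edges meeting $C$. Its leaves are exactly its vertices outside $C$. Let $H_C$ consist of $p$ copies of $Q_C$ identified along corresponding leaves, and let $\mathcal H$ be the family of all $H_C$.

Each $H_C$ is bipartite. It is also 2-connected. After deleting an identified vertex, all copies remain connected and still share another identified vertex. After deleting any other vertex, every piece of the affected copy contains an identified vertex, and an intact copy joins these pieces. Take any identified vertex as $v_{H_C}$. Every edge meets a copy of $C$, so the degree condition holds.

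*Upper bound.* Let $M$ be a large constant. A $t$-vertex graph with a sufficiently large multiple of $t^\alpha$ edges contains $M$ distinct labelled copies of $Q$ agreeing on the roots. Each vertex set supports boundedly many copies. Apply the Erdős–Rado sunflower lemma to the vertex sets, and then the pigeonhole principle to the labelling of the kernel. This gives $p$ copies that agree on a proper subset $Y\subset V(Q)$ containing the roots and are otherwise disjoint. Any component $C$ of $Q-Y$ yields a copy of $H_C$.

*Lower bound.* Take a $\mathcal Q^p$-free graph on $t$ vertices with $\Omega(t^\alpha)$ edges. Repeatedly delete vertices of degree less than $p|V(Q)|$, losing only $O(t)$ edges. Suppose the remainder contains some $H_C$. The rest of $Q$ consists of trees hanging from the leaves of $Q_C$, and these can be embedded greedily on new vertices. This produces a member of $\mathcal Q^p$, a contradiction. So the remainder is $\mathcal H$-free and has $\Omega(t^\alpha)$ edges. ∎

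**Proof of Theorem 1.** If $d=3$, apply Theorem 2. If $d>3$, put
$$k=\lceil d\rceil-2\ge2,\qquad \alpha=\frac{d-1}{k}\in\Big(1,\frac32\Big].$$
Apply Theorem 4 to the family from Lemma 10, with $D_0=\max\{r,3\}\le d$. Then $tP(t)=\Theta(t^d)$. So there is a constant $\delta>0$ such that, for $t_0\le t\le\delta n^{1/d}$,
$$c'\sqrt{nt^d}\le g_F(n,tn)\le C'\big(\sqrt{nt^d}+tn^{1-1/d}\big).$$

If $m=o(n^{1+1/d})$, take $t=\max\{t_0,\lceil m/n\rceil\}$. Since $g_F$ is nondecreasing in $m$, we get $g_F(n,m)=o(n)$.

If $m=\varepsilon n^{1+1/d}$, take $t=\lfloor\min\{\varepsilon,\delta\}\,n^{1/d}\rfloor$. This gives $g_F(n,m)=\Omega_\varepsilon(n)$. ∎

Two questions are not settled here: whether exponents strictly between $4/3$ and $3/2$ occur for $r=2$, and whether exponents greater than $1+1/r$ occur for $r\ge3$.
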